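\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{A Local Search Algorithm for the 15/8-Approximate Core\\ of Symmetric Fractional Hedonic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The core of a symmetric fractional hedonic game can be empty. It is therefore natural to ask for a partition from which no coalition can deviate so that all its members multiply their utilities by more than $\alpha$. Fanelli, Monaco and Moscardelli \cite{FMM21} showed that a greedy matching achieves $\alpha=2$, and no smaller factor was known for weighted games. We prove that $2$ is not the threshold: every symmetric fractional hedonic game with nonnegative weights has a partition in the $\frac{15}{8}$-approximate core. The partition uses coalitions of at most four agents, and it can be any local optimum of an explicit quadratic potential. Against large deviating coalitions the guarantee improves to $\sqrt{29}/3+o(1)\approx1.795$, which is the exact limit for these local optima. The main step is to extract, from a deviating coalition of any size, four agents who raise the potential by forming a coalition of their own.
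\end{abstract}

\section{Introduction}

Hedonic games \cite{DG80,BKS01,BJ02} describe agents who split into coalitions and care only about the members of their own. In a \emph{fractional} hedonic game \cite{ABBHOP19}, each pair of agents has a weight, and an agent's utility is her total weight to her coalition divided by its size. When the weights are symmetric, this is a basic model of community formation in a network. The standard requirement of group stability is the \emph{core}: no set of agents should all be better off on their own. Unfortunately, the core can be empty even when the weights are symmetric and lie in $\{0,1\}$, and deciding whether it is empty is $\Sigma_2^p$-complete \cite{ABBHOP19}.

This led Fanelli, Monaco and Moscardelli \cite{FMM21} to study two relaxations. In the \emph{$q$-size core}, only coalitions of at most $q$ agents may deviate. In the \emph{$\alpha$-improvement core}, which we call the $\alpha$-approximate core, any coalition may deviate, but each member must gain a factor of more than $\alpha$. They proved that the $2$-approximate core is nonempty in weighted symmetric games, and that the $\frac32$-approximate core is nonempty in unweighted ones. Demeulemeester and Peters \cite{DP23} then related the two notions: a partition in the $q$-size core is in the $\frac{q}{q-1}$-approximate core. To go below $2$ by this route one needs a partition that no three agents can block, and such an existence theorem is available only for unweighted games. To our knowledge, it has remained open whether any constant $\alpha<2$ works for all weighted games.

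The factor $2$ comes from a greedy matching, and it has two separate bottlenecks. A matched agent receives half the weight of her edge. She can receive almost the full weight either inside a large \emph{clique}, or as the center of a large \emph{star}. Cliques are easy to handle by greedily forming the coalition whose poorest member is best off, but that rule ignores stars, whose leaves are poor. Once stars are formed, their leaves may in turn be drawn away by coalitions of somewhat smaller weight. Hence the decisions at different scales depend on each other in both directions, and there is no obvious order in which to make them.

\paragraph*{Our contribution.}
We show that every symmetric fractional hedonic game with nonnegative weights has a partition in the $\frac{15}{8}$-approximate core. The proof rests on two ideas.
\begin{itemize}
\item We replace the greedy order by a potential. A coalition of two, three or four agents with total weight $W$ has value $W^2/4$, $W^2/13$ or $W^2/29$, respectively. These denominators guarantee that when one agent leaves, the value of her coalition drops by at most the square of her own utility, however rich her partners are. The potential rewards both small cliques and small stars.
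\item We show that any coalition that gains a factor of more than $\frac{15}{8}$ contains a small set that raises the potential. We test the richest member together with three random members. This test is too weak if the other three have little weight among themselves. We exclude that possibility by a second sampling argument, which shows that the rich members cannot keep too much of their weight to themselves.
\end{itemize}
We also determine the guarantee of the local optima against large coalitions, up to lower-order terms. It is $\sqrt{29}/3\approx1.795$. Our result is primarily one of existence: the local search takes polynomial time for polynomially bounded integer weights, and we do not prove this for weights written in binary.

\paragraph*{Further related work.}
Exact core stability is guaranteed on several classes of unweighted graphs, including forests and graphs of girth at least five \cite{ABBHOP19}. Brandl, Brandt and Strobel \cite{BBS15} studied the existence and complexity of stable partitions in weighted games, and Bil\`o et al.\ \cite{BFFMM18} studied Nash stability. Other relaxations restrict deviations to cliques \cite{CMM19}, or tolerate a small fraction of blocking coalitions \cite{FFKV23}. If an agent does not count herself in the denominator, then symmetric games always have a nonempty core \cite{MMV20}.

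Optimizing a designed objective in place of the natural one is the idea of non-oblivious local search \cite{KMSV98}. It also underlies the approximate potentials used for equilibria in network design games \cite{CR09}. Recently, Becker, Greger and Peters \cite{BGP26} used local search over a designed objective to prove that the core of approval-based committee elections is nonempty. The passage from small to large deviations is the subject of \cite{DP23}. We cannot apply their theorem, because our partitions may have small blocking coalitions. All the proofs below are self-contained.

\section{Preliminaries}

A game consists of a finite set $N$ of agents and weights $w_{ij}=w_{ji}\ge0$, with $w_{ii}=0$. For $S\subseteq N$ we write
\[
w_i(S)=\sum_{j\in S}w_{ij},\qquad W(S)=\sum_{\{i,j\}\subseteq S}w_{ij},
\]
so that $\sum_{i\in S}w_i(S)=2W(S)$. The \emph{utility} of agent $i$ in a coalition $C\ni i$ is $w_i(C)/|C|$. When a partition $\pi$ of $N$ is clear from the context, $u_i$ denotes the utility of $i$ in her coalition of $\pi$.

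Let $\alpha\ge1$. A nonempty set $B\subseteq N$ \emph{$\alpha$-blocks} $\pi$ if
\begin{equation}\label{eq:block}
w_i(B)>\alpha\,|B|\,u_i\qquad\text{for every }i\in B.
\end{equation}
A single agent never does so. The partition is in the \emph{$\alpha$-approximate core} if no set $\alpha$-blocks it. Throughout the paper we set
\[
\gamma=\frac{\sqrt{29}}{3}=1.7950\ldots
\]

\section{The greedy matching algorithm}

We first recall how the factor $2$ is obtained, and where it is tight.

\begin{tcolorbox}[title={Greedy Matching}]
{\bf 1.} While at least two agents are unassigned, form a coalition from an unassigned pair of maximum weight.\\
{\bf 2.} If one agent remains, leave her alone.
\end{tcolorbox}

\begin{theorem}[\cite{FMM21}]
Greedy Matching returns a partition in the $2$-approximate core.
\end{theorem}
\begin{proof}
Let $|B|\ge2$, and let $i$ be a member of $B$ who is matched first. Her edge has weight $2u_i$, and every other member of $B$ was available when it was chosen. Hence $w_i(B)\le2(|B|-1)u_i$.
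\end{proof}

Both bottlenecks appear already with unit weights. On a clique with $n$ agents, the grand coalition gives everybody $1-1/n$, whereas any matching gives at most $1/2$. On a star with $n$ leaves, the center can leave her partner and join the $n-1$ unmatched leaves. She then gets $1-1/n$ in place of $1/2$, and the leaves get a positive utility in place of $0$. An algorithm that beats $2$ must therefore enlarge its coalitions in both situations.

\section{Local search with coalitions of size at most four}

Let
\[
s_0=s_1=0,\qquad s_2=4,\qquad s_3=13,\qquad s_4=29,
\]
so that $s_m-s_{m-1}=m^2$ for $m=2,3,4$. Define the \emph{value} of a set $C$ by $f(C)=W(C)^2/s_{|C|}$ if $2\le|C|\le4$, and by $f(C)=0$ if $|C|\le1$. The \emph{potential} of a partition into coalitions of size at most four is $\Phi(\pi)=\sum_{C\in\pi}f(C)$. For a nonempty set $D$ of at most four agents, let $\pi[D]$ consist of $D$ and the nonempty sets $C\setminus D$, for $C\in\pi$.

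\begin{tcolorbox}[title={Quadratic Local Search}]
{\bf Input:} A symmetric game with nonnegative weights.\\
{\bf Output:} A partition $\pi$ into coalitions of size at most four.\\
{\bf 1.} Let $\pi$ be the partition into singletons.\\
{\bf 2.} While some set $D$ with $1\le|D|\le4$ satisfies $\Phi(\pi[D])>\Phi(\pi)$, set $\pi\leftarrow\pi[D]$.\\
{\bf 3.} Return $\pi$.
\end{tcolorbox}

\noindent
Call a partition into coalitions of size at most four \emph{locally optimal} if Step 2 cannot be applied to it. The potential strictly increases, so the algorithm always stops at such a partition. We prove the following two results.

\begin{theorem}\label{thm:main}
Every locally optimal partition is in the $\frac{15}{8}$-approximate core. In particular, the $\frac{15}{8}$-approximate core of every symmetric fractional hedonic game with nonnegative weights is nonempty.
\end{theorem}

\begin{theorem}\label{thm:large}
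If a set of $n\ge4$ agents $\alpha$-blocks a locally optimal partition, then
\[
\alpha\le\gamma\sqrt{\frac{n+7}{n+1}}.
\]
Conversely, for every $n\ge4$ there are a game and a locally optimal partition in which some $n$ agents can all multiply their utilities by $\gamma(1-1/n)$.
\end{theorem}

\begin{remark}
If the weights are integers bounded by $w_{\max}$, then $1508\,\Phi$ is an integer and $\Phi\le|N|w_{\max}^2/3$. Hence the algorithm makes $O(|N|w_{\max}^2)$ moves. Each move is found by examining $O(|N|^4)$ sets.
\end{remark}

For the rest of the section, fix a locally optimal partition $\pi$. The \emph{cost} of a set $D$ is the value that the existing coalitions lose when its members leave:
\[
c(D)=\sum_{C\in\pi}\bigl(f(C)-f(C\setminus D)\bigr)=\sum_{C\in\pi}c(D\cap C).
\]
Since $\Phi(\pi[D])-\Phi(\pi)=f(D)-c(D)$, local optimality gives
\begin{equation}\label{eq:local}
W(D)^2\le s_{|D|}\,c(D)\qquad\text{whenever }2\le|D|\le4.
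\end{equation}
By Jensen's inequality, every random set $D$ of exactly four agents then satisfies
\begin{equation}\label{eq:random}
\bigl(\E\,W(D)\bigr)^2\le29\,\E\,c(D).
\end{equation}

\medskip\noindent{\bf Intuition and Roadmap.}
Suppose for a moment that $c(D)\le\sum_{i\in D}u_i^2$ for every $D$. Four agents of utility $1$ then span weight at most $2\sqrt{29}$, which is $\gamma$ per edge. One agent of utility $1$ and three of utility $0$ span weight at most $\sqrt{29}$, which is again $\gamma$ per edge of the star. So both bottlenecks of the greedy algorithm are removed at once.

Two difficulties remain. First, the supposition can fail when $D$ takes several agents from one coalition. For instance, when one leaf of a star departs, the other leaves become richer and more costly to remove. Section~\ref{sec:cost} bounds this effect. Second, a blocking set need not be a clique or a star, and its members may have arbitrary utilities. In Section~\ref{sec:density} we show that its total weight must be large compared with the squared utilities of its members. In Section~\ref{sec:top} we apply \eqref{eq:random} to its richest member and three random others. This leaves an inequality in two variables, which we analyze in Sections~\ref{sec:proofmain} and~\ref{sec:prooflarge}.

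\subsection{The cost of leaving a coalition}\label{sec:cost}

We write $\sigma(S)=\sum_{i\in S}u_i$.

\begin{lemma}\label{lem:cs}
Let $C\in\pi$ have $m\ge2$ members, and let $S\subseteq C$ have $t\ge1$ members. Then $W(S)\le m\,\sigma(S)/2$, and
\[
c(S)\le\frac{\bigl(m\,\sigma(S)-W(S)\bigr)^2}{s_m-s_{m-t}}.
\]
\end{lemma}
\begin{proof}
We have $2W(S)\le\sum_{i\in S}w_i(C)=m\,\sigma(S)$. The pairs of $C$ that meet $S$ have total weight $I=m\,\sigma(S)-W(S)$, so $W(C)=W(C\setminus S)+I$. If $m-t\le1$, then $W(C\setminus S)=0$ and $s_{m-t}=0$, and the bound is an equality. Otherwise, the Cauchy--Schwarz inequality gives
\[
\frac{(W(C\setminus S)+I)^2}{s_m}\le\frac{W(C\setminus S)^2}{s_{m-t}}+\frac{I^2}{s_m-s_{m-t}}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:pair}
For all agents $i,j$ we have $c(\{i\})\le u_i^2$ and $w_{ij}\le2\sqrt{u_i^2+u_j^2}$.
\end{corollary}
\begin{proof}
The first bound is the case $t=1$ of Lemma~\ref{lem:cs}, and it is trivial if $i$ is alone. If $i$ and $j$ are in different coalitions, the second bound follows from the first and \eqref{eq:local}. If they are distinct members of one coalition of size $m$, then \eqref{eq:local} and Lemma~\ref{lem:cs} give
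\[
w_{ij}\le\frac{2m}{2+\sqrt{s_m-s_{m-2}}}\,(u_i+u_j).
\]
For $m=2,3,4$ the coefficient is at most $8/7<\sqrt2$, and $u_i+u_j\le\sqrt{2(u_i^2+u_j^2)}$.
\end{proof}

The next lemma bounds the extra cost of several departures. Its last term records that agents who like each other are cheaper to remove together.

\begin{lemma}\label{lem:proper}
Let $P$ be a proper subset of a coalition $C\in\pi$. Set $\kappa_P=10/13$ if $|P|\le2$, and $\kappa_P=19/29$ if $|P|=3$. Then $(|P|-1)\kappa_P\le4/3$, and every $S\subseteq P$ satisfies
\[
c(S)\le\sum_{i\in S}u_i^2+\kappa_P\sum_{\{i,j\}\subseteq S}u_iu_j-\frac{6}{29}\,\sigma(S)\,W(S).
\]
\end{lemma}
\begin{proof}
The first claim is immediate. Write $m=|C|$, $t=|S|$ and $\sigma=\sigma(S)$. For $t\le1$ the second claim follows from Corollary~\ref{cor:pair}. Otherwise $(m,t)$ is $(3,2)$, $(4,2)$ or $(4,3)$, and $\Delta=s_m-s_{m-t}$ is $13$, $25$ or $29$, respectively. Since $W(S)\le m\sigma/2$, Lemma~\ref{lem:cs} gives
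\[
c(S)\le\frac{m^2}{\Delta}\,\sigma^2-\frac{3m}{2\Delta}\,\sigma\,W(S).
\]
In all three cases $3m/(2\Delta)\ge6/29$. For the first term we use, respectively,
\begin{align*}
\tfrac{9}{13}(x+y)^2&\le x^2+y^2+\tfrac{10}{13}xy,\\
\tfrac{16}{25}(x+y)^2&\le x^2+y^2+\tfrac{14}{25}xy,\\
\tfrac{16}{29}(x+y+z)^2&\le x^2+y^2+z^2+\tfrac{19}{29}(xy+xz+yz).
\end{align*}
In each line, the difference of the two sides is a nonnegative combination of squared differences. Finally, $m=3$ forces $|P|=2$, and $14/25<19/29<10/13$.
\end{proof}

When the whole coalition is exposed to the deviation, we use the trivial bound $c(S)\le f(C)$. As $W(C)=m\,\sigma(C)/2$, for $m\ge2$ we have
\begin{equation}\label{eq:whole}
f(C)\le\frac{m^3}{4s_m}\sum_{i\in C}u_i^2,\qquad\text{where }\frac{m^3}{4s_m}=\frac12,\ \frac{27}{52},\ \frac{16}{29}\ \text{ for }m=2,3,4.
\end{equation}

\begin{lemma}\label{lem:sample}
Let $T$ be a uniformly random subset of a fixed size of a set $R$. Let $p_1$ and $p_2$ be the probabilities that $T$ contains a given agent and a given pair of $R$. Then, for every $C\in\pi$,
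\[
\E\,c(T\cap C)\le\Bigl(p_1+\frac23p_2\Bigr)\sum_{i\in R\cap C}u_i^2.
\]
\end{lemma}
\begin{proof}
Let $P=R\cap C$ and $U=\sum_{i\in P}u_i^2$. If $P\ne C$, apply Lemma~\ref{lem:proper} and observe that
\[
\kappa_P\sum_{\{i,j\}\subseteq P}u_iu_j\le\kappa_P\,\frac{|P|-1}{2}\,U\le\frac23U.
\]

Suppose that $P=C$, and let $m=|C|$. Conditioned on $|T\cap C|=t$, the expectation of $\sum_{i\in T\cap C}u_i^2$ is $tU/m$. For $t\le1$ this bounds the expected cost. By \eqref{eq:whole} it also does so for $t\ge2$, except when $m=4$ and $t=2$. In that case the excess is at most $(\frac{16}{29}-\frac12)U=\frac{3}{58}U$, and the case has probability at most $6p_2$. Hence the expected cost is at most $p_1U+\frac{9}{29}p_2U$.
\end{proof}

\subsection{The weight of a blocking coalition}\label{sec:density}

\begin{lemma}\label{lem:density}
If $u_i\le1$ for every $i\in R$, then $2W(R)\le\gamma|R|^2$.
\end{lemma}
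\begin{proof}
Let $r=|R|$. The case $r\le1$ is trivial, and for $r=2$ Corollary~\ref{cor:pair} gives $2W(R)\le4\sqrt2<4\gamma$. For $r=3$, Lemma~\ref{lem:sample} with $T=R$ gives $c(R)\le5$. By \eqref{eq:local}, $2W(R)\le\sqrt{260}<\sqrt{261}=9\gamma$.

For $r\ge4$, let $T$ be a uniformly random set of four agents of $R$. Then $p_1=4/r$ and $p_2=12/(r(r-1))$. We have $\E\,W(T)=p_2W(R)$, and Lemma~\ref{lem:sample} gives $\E\,c(T)\le4(r+1)/(r-1)$. By \eqref{eq:random},
\[
2W(R)\le\frac{r(r-1)}{6}\sqrt{29\cdot\frac{4(r+1)}{r-1}}=\gamma\,r\sqrt{r^2-1}.\qedhere
\]
\end{proof}

From now on, suppose that a set $B$ of $n\ge2$ agents $\alpha$-blocks $\pi$, where $\alpha\ge\gamma$. Let $h$ be a member of $B$ with maximum current utility. If $u_h=0$, then all weights inside $B$ vanish by Corollary~\ref{cor:pair}, which contradicts \eqref{eq:block}. Scaling all weights preserves blocking and local optimality, so we assume that $u_h=1$. Define
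\[
X=\sum_{i\in B}u_i,\qquad Q=\sum_{i\in B}u_i^2,\qquad Y=\frac{2W(B)}{\alpha n},\qquad d=Y-2.
\]
Summing \eqref{eq:block} over $B$ gives $Y\ge X$. Since $W(B)\ge w_h(B)>\alpha n$, we have $Y\ge2$. Lemma~\ref{lem:density} gives $Y\le n$. Thus
\begin{equation}\label{eq:range}
X\le Y\qquad\text{and}\qquad0\le d\le n-2.
\end{equation}

The bound $Q\le X\le Y$ would be too weak for our purpose. When only a small part of $B$ is rich, most of the weight of that part must go to the other members, and we can gain almost a factor of two.

\begin{lemma}\label{lem:QY}
We have $(2n+1)(Q-1)\le d^2+(n+5)d+5$.
\end{lemma}
\begin{proof}
All weights are nonnegative and all utilities in $B$ lie in $[0,1]$. Summing the inequalities $(1-u_i)(1-u_j)w_{ij}\ge0$ over the pairs of $B$ gives
\[
W(B)\ge\sum_{i\in B}u_i\,w_i(B)-\sum_{\{i,j\}\subseteq B}u_iu_jw_{ij}.
\]
By \eqref{eq:block}, the first sum is at least $\alpha nQ$. Let $R$ contain each $i\in B$ independently with probability $u_i$. The second sum equals $\E\,W(R)$. By Lemma~\ref{lem:density} and $\gamma\le\alpha$, it is at most
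\[
\frac{\alpha}{2}\,\E|R|^2=\frac{\alpha}{2}\,(X^2+X-Q).
\]
Therefore $nY\ge2nQ-X^2-X+Q$. Using $X\le Y$, we get $(2n+1)Q\le nY+Y^2+Y$. Substituting $Y=d+2$ proves the lemma.
\end{proof}

\subsection{A random coalition around the richest agent}\label{sec:top}

In this subsection $n\ge4$. Let $T$ be a uniformly random set of three agents of $B\setminus\{h\}$, and let $D=T\cup\{h\}$. The inclusion probabilities for $T$ are
\[
p_1=\frac{3}{n-1},\qquad p_2=\frac{6}{(n-1)(n-2)}=\frac{2p_1}{n-2}.
\]
Lemma~\ref{lem:sample} bounds the expected cost in every coalition except that of $h$, which needs a separate argument. Set
\[
H=\begin{cases}\min\{5d/13,\ 4/3\}&\text{if }\alpha\ge15/8,\\ 4/3&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:top}
Let $C$ be the coalition of $h$, let $P=B\cap C$, and let $U=\sum_{i\in P\setminus\{h\}}u_i^2$. Then
\[
\E\,c(D\cap C)\le1+\Bigl(p_1+\frac23p_2\Bigr)U+p_1H.
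\]
\end{lemma}
\begin{proof}
Let $M=\sum_{i\in P\setminus\{h\}}u_i$. We distinguish two cases.

\paragraph*{Case 1: $P\ne C$.}
Apply Lemma~\ref{lem:proper} to $S=D\cap C$. This set contains $h$, so $\sigma(S)\ge1$. Each pair of $P$ lies in $S$ with probability at least $p_2$, so $\E\,W(S)\ge p_2W(P)$. The set $P\setminus\{h\}$ contains at most one pair $\{i,j\}$, and if it does, then $\kappa_Pu_iu_j\le\frac23U$. Consequently,
\[
\E\,c(S)\le1+\Bigl(p_1+\frac23p_2\Bigr)U+p_1\Bigl(\kappa_PM-\frac{12\,W(P)}{29(n-2)}\Bigr).
\]
The last bracket is at most $\kappa_P(|P|-1)\le4/3$. To compare it with $d$, count the weight of the pairs of $B$ that meet $P$:
\[
W(B)\ge\sum_{i\in P}w_i(B)-W(P)\ge\alpha n(1+M)-W(P).
\]
This rearranges to $M\le d/2+W(P)/(\alpha n)$. If $\alpha\ge15/8$, then $\kappa_P/\alpha\le16/39<12/29$. So the bracket is at most $\kappa_Pd/2\le5d/13$.

\paragraph*{Case 2: $P=C$.}
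Let $m=|C|$. We have $m\ge2$, since $u_h>0$. If $T$ misses $C$, the cost is at most $1$. Otherwise, by \eqref{eq:whole}, it is at most $1+g$, where $g=(16U-13)/29$. We are done if $g\le0$, so assume that $g>0$. The set $T$ meets $C$ with probability at most $(m-1)p_1$. It therefore suffices to prove that $(m-1)g\le U+H$.

If $m\le3$, then $U\le2$, and so $2g\le U$. If $m=4$, then $U\le3$, and
\[
3g-U=\frac{19U-39}{29}\le\min\Bigl\{\frac{5}{13}(U-1),\ \frac{18}{29}\Bigr\}.
\]
Finally, $U-1\le M-1\le X-2\le d$ by \eqref{eq:range}. Hence $3g-U\le H$.
\end{proof}

We can now combine our bounds. Let
\[
b_n=\frac{3n-2}{(n-2)(2n+1)}\le\frac{3}{2(n-2)}.
\]

\begin{lemma}\label{lem:key}
If $n\ge4$, then
\[
\frac{\alpha^2}{\gamma^2}\cdot\frac{n^2}{n-1}\Bigl(1+\frac{d}{n-2}\Bigr)^2\le n-1+b_n\bigl(d^2+(n+5)d+5\bigr)+3H.
\]
\end{lemma}
\begin{proof}
A pair of $B$ lies in $D$ with probability $p_1$ if it contains $h$, and with probability $p_2$ otherwise. Note that $p_1-p_2=3(n-4)/((n-1)(n-2))\ge0$. Using $w_h(B)>\alpha n$ and $W(B)=\alpha n(d+2)/2$, we obtain
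\[
\E\,W(D)=(p_1-p_2)\,w_h(B)+p_2W(B)\ge\frac{3\alpha n}{n-1}\Bigl(1+\frac{d}{n-2}\Bigr).
\]
For the cost, use Lemma~\ref{lem:top} for the coalition of $h$, and Lemma~\ref{lem:sample} with $R=B\setminus\{h\}$ for all the others. Then apply Lemma~\ref{lem:QY}:
\[
\E\,c(D)\le1+\frac{(3n-2)(Q-1)}{(n-1)(n-2)}+\frac{3H}{n-1}
\le1+\frac{b_n\bigl(d^2+(n+5)d+5\bigr)+3H}{n-1}.
\]
Substitute both bounds into \eqref{eq:random}, multiply by $(n-1)/29$, and recall that $\gamma^2=29/9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $\alpha=15/8$. We derive a contradiction for each size $n$ of the blocking set $B$.

\paragraph*{Case $n\le3$.}
If $n=2$, then $w_h(B)>15/4$, whereas Corollary~\ref{cor:pair} bounds every weight in $B$ by $2\sqrt2$. If $n=3$, then $w_h(B)>45/8$. So each of the other two members $j$ has $w_{hj}>45/8-2\sqrt2>2.796$, and Corollary~\ref{cor:pair} gives $u_j>0.97$. Summing \eqref{eq:block}, we get $2W(B)>\frac{45}{8}\cdot2.94>9\gamma$. This contradicts Lemma~\ref{lem:density}.

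\medskip
For $n\ge4$ we use Lemma~\ref{lem:key}. Since $\alpha^2/\gamma^2=2025/1856>1.09$, it yields
\begin{equation}\label{eq:contra}
F_n(d)<\min\{15d/13,\ 4\},
\end{equation}
where $F_n(d)=a_0+a_1d+a_2d^2$ and, with $L=1.09\,n^2/(n-1)$,
\[
a_0=L-(n-1)-5b_n,\qquad a_1=\frac{2L}{n-2}-(n+5)b_n,\qquad a_2=\frac{L}{(n-2)^2}-b_n.
\]
We show that \eqref{eq:contra} fails for every $d\in[0,n-2]$. The two terms of the minimum are equal at $d_0=52/15$.

\paragraph*{Case $4\le n\le12$.}
The table lists the coefficients, rounded down. Let $G_n$ be the polynomial with the rounded coefficients, so that $F_n\ge G_n$ on $[0,\infty)$.
\[
\begin{array}{c|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\\hline
a_0&0.035&0.842&1.309&1.635&1.887&2.096&2.277&2.440&2.589\\
a_1&0.813&0.602&0.539&0.520&0.517&0.521&0.527&0.534&0.541\\
a_2&0.897&0.363&0.182&0.102&0.061&0.037&0.022&0.013&0.006
\end{array}
\]
For $4\le n\le8$, the quadratic $G_n(d)-15d/13$ has a negative discriminant, so it is positive everywhere. For $9\le n\le12$, the function $G_n$ is increasing on $[0,\infty)$, it satisfies $G_n(d_0)>4.3$, and its derivative is below $15/13$ on $[0,d_0]$. Hence $G_n(d)\ge15d/13$ for $d\le d_0$, and $G_n(d)\ge4$ for $d\ge d_0$.

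\paragraph*{Case $n\ge13$.}
We use $L\ge1.09(n+1)$ and $5b_n\le0.69$, together with
\[
\frac{(3n-2)(n+5)}{2n+1}\le1.5n+5.75,\qquad\frac{(3n-2)(2n+3)}{2n+1}\le3n+1.
\]
These give
\[
a_0\ge0.09n+1.4,\qquad a_1\ge\frac{0.68n-3.57}{n-2},\qquad a_1+(n-2)a_2\ge\frac{0.27n+2.27}{n-2}.
\]
For $d\in[0,n-2]$, the number $a_1+a_2d$ lies between $a_1$ and $a_1+(n-2)a_2$. It follows that
\[
F_n(d)\ge\begin{cases}2.57+0.44\,d&\text{if }13\le n\le18,\\ 3.11+0.27\,d&\text{if }n\ge19.\end{cases}
\]
Both affine functions are increasing, positive at $0$, and greater than $4$ at $d_0$. So both are at least $\min\{15d/13,4\}$.

\medskip
In every case we have a contradiction, and the theorem follows.\qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{sec:prooflarge}

For the upper bound we may assume that $\alpha\ge\gamma$. Let $z=d/(n-2)\in[0,1]$. Using $b_n\le3/(2(n-2))$, $3H\le4$ and $n\ge4$, the right-hand side in Lemma~\ref{lem:key} is at most
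\[
n\Bigl(1+\frac32z+\frac32z^2\Bigr)+\frac{27}{4}+\frac{15}{2}z\le(n+7)(1+z)^2.
\]
The left-hand side is at least $(\alpha^2/\gamma^2)(n+1)(1+z)^2$. This proves the bound.

For the converse, take agents $x_1,\dots,x_n,y_1,\dots,y_n$. Give weight $2$ to each pair $\{x_i,y_i\}$, weight $\gamma$ to each pair $\{x_i,x_j\}$, and weight $0$ to all other pairs. Let $\pi$ consist of the pairs $\{x_i,y_i\}$. Every agent has utility $1$ and every coalition has value $1$. Thus the cost of a set $D$ of at most four agents is the number $t$ of coalitions that it meets. For $t=1,2,3,4$, the value $f(D)$ is at most
\[
1,\qquad\max\Bigl\{\frac{\gamma^2}{4},\frac{(\gamma+2)^2}{13},\frac{(\gamma+4)^2}{29}\Bigr\},\qquad
\max\Bigl\{\frac{(3\gamma)^2}{13},\frac{(3\gamma+2)^2}{29}\Bigr\},\qquad\frac{(6\gamma)^2}{29},
\]
respectively. Each of these is at most $t$, so $\pi$ is locally optimal. In the coalition $\{x_1,\dots,x_n\}$, every member has utility $\gamma(1-1/n)$.\qed

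\section{Discussion}

We have shown that the threshold for the existence of an approximate core is strictly below $2$, but we have not determined it. It lies between $1$ and $15/8$. By Theorem~\ref{thm:large}, a sharper analysis of our local optima cannot go below $\sqrt{29}/3$. Larger coalitions and other exponents in the potential are natural things to try. The obstacle to analyzing them is the extra cost of removing several agents from one coalition, which grows with the size of the deviating set. It would be particularly interesting to know whether the factor $3/2$ for unweighted games \cite{FMM21} extends to all nonnegative weights.

Greedy Matching retains two advantages. It runs in polynomial time for all weights, and its proof also applies to negative weights if one stops pairing when no positive edge remains. Our running time is only pseudo-polynomial, and we use nonnegativity in an essential way in Section~\ref{sec:cost} and Lemma~\ref{lem:QY}. We leave open whether the factor $2$ can be beaten in polynomial time for weights written in binary, and whether it can be beaten at all for symmetric weights of both signs.

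\end{document}
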